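\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The optimal condition number of reflection traveltime tomography in layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recovering a layered wave speed from the traveltimes of reflected rays requires the solution of a first-kind Fredholm equation. Baek and Demanet showed that its discretizations with $N$ unknowns are severely ill-conditioned, with an exponentially large gap between their lower and upper bounds. We determine the singular values of the operator, and with them the best possible condition number, up to a factor $1+o(1)$. If the rays stay away from the horizontal, that condition number is asymptotic to a constant times $N^{1/2}e^{\gamma N}$, where $\gamma/\pi$ is a ratio of elliptic integrals, and an explicit cosine basis attains this order. If grazing rays are recorded, it is asymptotic to a constant times $N^{1/4}e^{\pi\sqrt N}$. In both cases the constant in the singular value asymptotics is explicit. The analysis of the grazing case also upgrades Widom's logarithmic asymptotics for the Hankel matrices $(j+k+1)^{-1-\delta}$ to an asymptotic equivalent.
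\end{abstract}

\section{Introduction}

\subsection{Problem setup and context}

A slab $0\le z\le h$ has an unknown wave speed $c(z)$. Sources and receivers lie on its top face, and the data are the times that rays take to come back after bouncing off the bottom. How much of $c$ can be recovered from such data at a given precision?

\bigskip

For rays that turn inside the slab, the Herglotz--Wiechert formula gives an inversion that loses half a derivative. Baek and Demanet \cite{BD} proved that reflected rays behave far worse. They isolated a linear integral operator $A$ in the forward map and bounded the condition numbers of its discretizations. Two regimes appear in their work:
\begin{itemize}
\item the \emph{non-grazing} regime, in which the recorded rays make an angle with the layers that is bounded below, and the singular values $\sigma_N(A)$ decay exponentially;
\item the \emph{grazing} regime, in which the data extend up to a ray that becomes horizontal, and their bound is root-exponential.
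\end{itemize}
They observed numerically that neither of their lower bounds has the right exponent. This paper gives an asymptotic equivalent of $\sigma_N(A)$ in both regimes.

\bigskip

More is known than \cite{BD} contains, though not in the language of tomography. In the non-grazing regime, changes of variables turn $A$ into a weighted convolution on an interval, and Widom's theorem \cite{Widom64} on exponentially decaying symbols gives the leading term of $\log\sigma_N$. Upper bounds at any rate below the correct one also follow from the Zolotarev number estimates of Beckermann and Townsend \cite{BT}, as extended to analytic kernels by Webb \cite{Webb}. Root-exponential laws, again for the leading term of the logarithm, go back to Widom's work on Hankel matrices \cite{Widom66}. Thus the exponents below are the ones that classical theory predicts. Our contribution is the passage from $\log\sigma_N$ to $\sigma_N$ itself, which removes an undetermined factor $e^{o(N)}$ in the first regime and $e^{o(\sqrt N)}$ in the second.

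\bigskip

The closest precedents for the non-grazing result are Parfenov's asymptotics for Cauchy kernels and embeddings of spaces of analytic functions \cite{Parfenov81}, and those of Katsevich and Tovbis for the truncated Hilbert transform \cite{KT}. Theorem \ref{teo:sep} below is a result of the same kind for fractional kernels with two unrelated weights. The grazing regime leads to an embedding of the Hardy space whose measure reaches the boundary at one point, a situation whose study was begun in \cite{Parfenov86}. We know of no earlier asymptotic equivalent for the operators of Theorem \ref{teo:touch}. Its nearest relative is Stahl's theorem \cite{Stahl} on the best rational approximation of a power on $[0,1]$.

\subsection{Kinematics}

We recall the model of \cite{BD}. Suppose the slowness $q=1/c(z)$ ranges over $[\underline p,\overline p]$. The horizontal slowness $p$ is constant along a ray, and a ray with $p<\underline p$ reaches the bottom and returns after the time
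\[
\tau(p)=2\int_0^h\frac{dz}{c(z)\sqrt{1-p^2c^2(z)}} .
\]
Let $qF(q)\,dq$ be the total thickness of the layers with slowness in $[q,q+dq]$. Then
\begin{equation}\label{eq:A}
\tau(p)=AF(p)=2\int_{\underline p}^{\overline p}\frac{q^3F(q)}{\sqrt{q^2-p^2}}\,dq,\qquad p_*\le p\le p^*,
\end{equation}
where $[p_*,p^*]$ is the observed range. We assume $0\le p_*<p^*\le\underline p<\overline p$, and view $A$ as a compact operator from $L^2(\underline p,\overline p)$ to $L^2(p_*,p^*)$. The flattest ray makes an angle $\psi$ with the layers, where $\cos\psi=p^*/\underline p$. The grazing regime is $\psi=0$.

\bigskip

Put $x=p^2$ and $y=q^2$, and call the corresponding intervals $I=[x_*,x^*]$ and $J=[\underline x,\overline x]$. With the Jacobians included, $A$ is unitarily equivalent to the operator from $L^2(J)$ to $L^2(I)$ with kernel
\begin{equation}\label{eq:kernel}
x^{-1/4}\,(y-x)^{-1/2}\,y^{5/4}.
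\end{equation}

\subsection{Conditioning for reflected rays}

Singular values are listed as $\sigma_1\ge\sigma_2\ge\cdots$, and $\sim$ means that the ratio tends to $1$.

\begin{definition}[after \cite{BD}]
A discretization consists of orthogonal projectors $\mathcal P_M$ on $L^2(p_*,p^*)$ and $\mathcal Q_N$ on $L^2(\underline p,\overline p)$, of ranks $M$ and $N$. It is \emph{reasonable} if $\|\mathcal P_MA\mathcal Q_N\|\ge\frac12\|A\|$. Its condition number is
\[
\kappa_N=\sigma_1(\mathcal P_MA\mathcal Q_N)/\sigma_N(\mathcal P_MA\mathcal Q_N)\in[1,\infty].
\]
We write $\kappa_N^{\rm opt}$ for the infimum of $\kappa_N$ over all reasonable discretizations, with $M$ arbitrary.
\end{definition}

Let $[\rho_*,\rho^*]$ be the image of $I$ under $\rho=\tilde x-\sqrt{\tilde x^2-1}$, where $\tilde x=(\overline x+\underline x-2x)/(\overline x-\underline x)$. Set $\alpha=1/\rho^*$, and define $\beta>1$ by $\frac12(\beta+\beta^{-1})=(\rho^*+\rho_*+2)/(\rho^*-\rho_*)$. The main theorem of \cite{BD} states, for $p_*>0$, that every reasonable discretization obeys
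\[
\kappa_N\ge CN\alpha^N\qquad\mbox{and}\qquad\kappa_N\ge CN^{-1/4}e^{(1.2465\ldots)\sqrt N},
\]
and that a polynomial discretization obeys $\kappa_N\le CN^{1/4}\beta^N$.

\bigskip

The sharp statement involves the following quantities. For $\psi>0$ let
\[
\Pi(x)=|(x-x_*)(x-x^*)(x-\underline x)(x-\overline x)|,
\]
\[
\Omega=\int_I\frac{dx}{\sqrt{\Pi}}=\int_J\frac{dx}{\sqrt{\Pi}},\qquad
\gamma=\frac{\pi}{\Omega}\int_{x^*}^{\underline x}\frac{dx}{\sqrt{\Pi}} .
\]
Parametrize each of $I$ and $J$ by an angle $\theta\in[0,\pi]$ with $d\theta=\pi\,dx/(\Omega\sqrt\Pi)$. Let $G_I(w)$ and $G_J(w)$ be the geometric means $\exp(\frac1\pi\int_0^\pi\log w\,d\theta)$ on the two intervals, and put
\[
C_A=2\sqrt\Omega\;e^{3\gamma/4}\,G_I\big(x^{-1/4}\Pi^{1/8}\big)\,G_J\big(y^{5/4}\Pi^{1/8}\big).
\]
For $\psi=0$ we only need the harmonic mean of the lengths, $\ell=2|I||J|/(|I|+|J|)$.

\begin{theorem}\label{teo:main}
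Assume $0\le p_*<p^*\le\underline p<\overline p$. As soon as $\sigma_N(A)\le\frac12\|A\|$,
\begin{equation}\label{eq:opt}
\kappa_N^{\rm opt}=\frac{\|A\|}{2\,\sigma_N(A)} .
\end{equation}
\begin{itemize}
\item[(i)] If $\psi>0$, then $\alpha<e^\gamma<\beta$ and
\begin{equation}\label{eq:main1}
\sigma_N(A)\sim C_A\,N^{-1/2}\,e^{-\gamma N}.
\end{equation}
\item[(ii)] If $\psi>0$, let $\mathcal P_N$ and $\mathcal Q_N$ project on the spans of $\cos(j\theta(p^2))$ and of $\cos(j\theta(q^2))$, $0\le j<N$. For large $N$ this discretization is reasonable and
\begin{equation}\label{eq:explicit}
\kappa_N\le C\,N^{1/2}e^{\gamma N}.
\end{equation}
\item[(iii)] If $\psi=0$, then
\begin{equation}\label{eq:main2}
\sigma_N(A)\sim\underline p^{\,2}\sqrt{8\pi e\,\ell}\;N^{-1/4}\,e^{-\pi\sqrt N}.
\end{equation}
\end{itemize}
\end{theorem}

All three bounds of \cite{BD} are thus improved in the exponent, and the vertical ray $p_*=0$ is allowed. For the limiting values $\rho_*=0$, $\rho^*=\frac12$ used in their numerical section, $\alpha=2$, $e^\gamma\approx7.46$ and $\beta\approx9.90$.

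\bigskip

The identity (\ref{eq:opt}) is elementary. Projectors do not increase singular values, so $\kappa_N\ge\|A\|/(2\sigma_N(A))$ for every reasonable discretization. For equality, let $Av_j=\sigma_ju_j$ be the singular system and $c_j=\min(1,\sigma_1/(2\sigma_j))$. Project on the spans of $u_j$ and of $c_jv_j+(1-c_j^2)^{1/2}v_{N+j}$, $1\le j\le N$. The resulting singular values are $\min(\sigma_j,\sigma_1/2)$. Parts (i) and (ii) are proved in Section \ref{sec:sep}, and part (iii) in Section \ref{sec:touch}.

\bigskip

Both sections treat a general exponent $0<s\le1$ in place of $\frac12$. We write
\begin{equation}\label{eq:an}
(1-z)^{-s}=\sum_{n\ge0}a_nz^n,\qquad 1=a_0\ge a_1\ge\cdots>0,\qquad a_n\sim\frac{n^{s-1}}{\Gamma(s)} .
\end{equation}

\section{Theory for non-grazing rays}\label{sec:sep}

Here $x^*<\underline x$. In view of (\ref{eq:kernel}), formula (\ref{eq:main1}) is the case $s=\frac12$, $w_1=x^{-1/4}$, $w_2=y^{5/4}$ of the following result.

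\begin{theorem}\label{teo:sep}
Let $0<s\le1$. Let $w_1\in L^2(I)$ and $w_2\in L^2(J)$ be nonnegative, with $\log w_i\in L^1(d\theta)$. The operator from $L^2(J)$ to $L^2(I)$ with kernel $w_1(x)(y-x)^{-s}w_2(y)$ has singular values
\[
\sigma_N\sim\frac{2\pi}{\Gamma(s)}\Big(\frac{\Omega}{\pi N}\Big)^{1-s}G_I\big(w_1\Pi^{\frac{1-s}4}\big)\,G_J\big(w_2\Pi^{\frac{1-s}4}\big)\,e^{-\gamma(N-1+s/2)} .
\]
\end{theorem}

We will find orthonormal bases in which the operator is $DMD$, where $D$ is diagonal and nearly geometric, and $M$ is a compact perturbation of a Toeplitz matrix. We begin with such matrices.

\subsection{Singular values of graded matrices}

Let $D=\mathrm{diag}(d_0,d_1,\ldots)$ act on $\ell^2$, where $d_n>0$ is nonincreasing and tends to $0$. Part (b) of the next lemma is classical, see \cite[Ch.~V]{GK}.

\begin{lemma}\label{lem:compact}
(a) If $M$ is invertible and $M-1$ is compact, then $\sigma_{n+1}(DMD)\sim d_n^2$.

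(b) If $B$ is compact of infinite rank, $W$ is invertible and $W^*W-1$ is compact, then $\sigma_n(WB)\sim\sigma_n(B)\sim\sigma_n(BW)$.
\end{lemma}

\begin{proof}
(a) Suppose first that $\|M-1\|\le\eps<\frac12$ and that the matrices are finite. Since $|\<DMDv,v\>|\ge(1-\eps)\|Dv\|^2$, the min-max principle gives $\sigma_j(DMD)\ge(1-\eps)\sigma_j(D)^2$ for all $j$. The same argument applies to $D^{-1}M^{-1}D^{-1}$, with $\eps/(1-\eps)$ in place of $\eps$. Hence
\begin{equation}\label{eq:small}
(1-\eps)\,d_n^2\le\sigma_{n+1}(DMD)\le\frac{1-\eps}{1-2\eps}\,d_n^2 .
\end{equation}
This extends to $\ell^2$, because the finite sections of $DMD$ converge in norm.

In general, split $M$ and $D$ into blocks after the first $m$ coordinates. As $m\to\infty$, the blocks $M_{12}$, $M_{21}$ and $M_{22}-1$ tend to $0$ in norm. So $M_{11}\oplus1\to M$, and $\|M_{11}^{-1}\|$ stays bounded. With $S=M_{22}-M_{21}M_{11}^{-1}M_{12}$,
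\[
DMD=\begin{pmatrix}1&0\\X&1\end{pmatrix}
\begin{pmatrix}D_1M_{11}D_1&0\\0&D_2SD_2\end{pmatrix}
\begin{pmatrix}1&X'\\0&1\end{pmatrix},
\]
where $X=D_2M_{21}M_{11}^{-1}D_1^{-1}$ and $X'=D_1^{-1}M_{11}^{-1}M_{12}D_2$. Since $\|D_2\|\|D_1^{-1}\|\le1$, we can fix $m$ so that $X$, $X'$ and $S-1$ have norm at most $\eps$. The block $D_1M_{11}D_1$ has $m$ nonzero singular values. For large $n$, the $(n+1)$st singular value of the middle factor is therefore $\sigma_{n+1-m}(D_2SD_2)$, which is $(1+O(\eps))d_n^2$ by (\ref{eq:small}). The outer factors change it by a factor $1+O(\eps)$.

(b) Apply (a) with $d_n=\sigma_{n+1}(B)$ and with $M$ the Gram matrix of the images under $W$ of the left singular vectors of $B$. The eigenvalues of $DMD$ are the $\sigma_n(WB)^2$. For $BW$, take adjoints.
\end{proof}

For a continuous function $f=\sum f_kz^k$ on the unit circle, let $T(f)=(f_{m-n})_{m,n\ge0}$. Write $M\simeq M'$ when $M-M'$ is compact. Recall that $T(f)T(g)\simeq T(fg)$, hence $e^{T(f)}\simeq T(e^f)$ \cite[Ch.~1]{BS}. We will also use the following criterion, proved by summing over diagonals:
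\begin{equation}\label{eq:crit}
\sum_k\sup_n|M_{n+k,n}|<\infty\ \mbox{ and }\ \lim_{n\to\infty}M_{n+k,n}=f_k\mbox{ for all }k\quad\Longrightarrow\quad M\simeq T(f).
\end{equation}

\begin{lemma}\label{lem:graded}
Suppose $d_{n+1}/d_n\to r\in(0,1)$. Let $\varphi=\sum_{k\in\mathbb Z}c_kz^k$ have real, absolutely summable coefficients. If $M$ is invertible and $M\simeq T(e^\varphi)$, then $\sigma_{n+1}(DMD)\sim e^{c_0}d_n^2$.
\end{lemma}

\begin{proof}
We have $\varphi=c_0+\varphi_1+\varphi_2$, where
\[
\varphi_1=\sum_{k\ge1}\frac{c_k+r^{2k}c_{-k}}{1-r^{4k}}(z^k-r^{2k}z^{-k}),\qquad
\varphi_2=\sum_{k\ge1}\frac{c_{-k}+r^{2k}c_{k}}{1-r^{4k}}(z^{-k}-r^{2k}z^{k}).
\]
This splitting makes $\varphi_1(rz)$ and $\varphi_2(z/r)$ purely imaginary on $|z|=1$. Write $M=e^{c_0}e^{T(\varphi_1)}M'e^{T(\varphi_2)}$, so that $M'$ is invertible and $M'\simeq1$. Since $1\le d_n/d_{n+k}\le Cr^{-2k}$ for $k\ge0$, criterion (\ref{eq:crit}) gives
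\[
Z_1:=DT(\varphi_1)D^{-1}\simeq T(\varphi_1(rz)),\qquad Z_2:=D^{-1}T(\varphi_2)D\simeq T(\varphi_2(z/r)).
\]
The right-hand sides are skew-adjoint, so each $e^{Z_i}$ is an invertible compact perturbation of a unitary operator. Now apply Lemma \ref{lem:compact} to $DMD=e^{c_0}e^{Z_1}(DM'D)e^{Z_2}$.
\end{proof}

\subsection{Cosine expansion of the kernel}

By matching cross-ratios, choose $u_0\in(0,1)$ and a real M\"obius map $m_2$ such that $m_2$ sends $[-u_0,u_0]$ onto $J$, and $m_1(u)=m_2(1/u)$ sends it onto $I$. For $x=m_1(u)$ and $y=m_2(v)$,
\begin{equation}\label{eq:mobius}
y-x=|m_1'(u)\,m_2'(v)|^{1/2}\,(1-uv).
\end{equation}

Let $Y$ map an annulus $r<|z|<1$ conformally onto the slit unit disc $\D\setminus[-u_0,u_0]$, preserving the unit circle, with $Y(1)=1$. It commutes with complex conjugation. By reflection it extends meromorphically, with $Y(1/z)=1/Y(z)$ and $Y(r^2/z)=Y(z)$. In particular $|Y|<1$ for $r^2<|z|<1$, and $m_2\circ Y$ maps $r<|z|<1/r$ conformally onto the complement of $I\cup J$ in the sphere. The inverse of this last map is the exponential of a Schwarz--Christoffel integral, a multiple of $\int dx/\sqrt\Pi$. Therefore
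\[
r^2=e^{-\gamma},
\]
and the angle in $u(\theta)=Y(re^{i\theta})$ is the angle $\theta$ of the introduction, up to $\theta\mapsto\pi-\theta$.

\bigskip

Put $t_0=1$, $t_n=2\cos n\theta$ for $n\ge1$, and from now on $d_n=r^n\sqrt{a_n}$.

\begin{lemma}\label{lem:kernel}
There is an invertible $M\simeq T(|Y'|^{-s})$ such that
\[
\mathcal K(\theta,\theta'):=(1-u(\theta)u(\theta'))^{-s}=\sum_{m,n\ge0}d_mM_{mn}d_n\,t_m(\theta)\,t_n(\theta').
\]
\end{lemma}

\begin{proof}
Let $\sum k_{mn}z^mw^n$ be the Laurent series of $(1-Y(z)Y(w))^{-s}$ in $r^2<|z|,|w|<1$. As $\mathcal K$ is even in each variable, the expansion holds with $M_{mn}=k_{mn}/\sqrt{a_ma_n}$.

Since $Y$ is univalent near the unit circle,
\[
b(z,w)=\frac{1-Y(z)Y(w)}{1-zw}=\frac{Y(w)}{w}\cdot\frac{Y(1/w)-Y(z)}{1/w-z}
\]
is analytic and nonzero near the torus $|z|=|w|=1$. For $|z|,|w|<1$ it is a quotient of two functions with positive real part. Hence it has an analytic logarithm near the torus, with $|\mathrm{Im}\log b|\le\pi$ on the torus. Moreover $b(z,1/z)=zY'(z)/Y(z)=|Y'(z)|$ for $|z|=1$.

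The Laurent coefficients $b_{ij}$ of $b^{-s}$ decay exponentially, and multiplying by $(1-zw)^{-s}$ gives
\[
M_{mn}=\sum_{l\ge0}\frac{a_l}{\sqrt{a_ma_n}}\;b_{m-l,\,n-l}.
\]
By (\ref{eq:an}), the fraction is at most $C(1+|m-l|)(1+|n-l|)$, and it tends to $1$ when $l\to\infty$ with $m-l$ and $n-l$ fixed. So (\ref{eq:crit}) applies with $f_k=\sum_{i-j=k}b_{ij}$. These are the Fourier coefficients of $b(z,1/z)^{-s}=|Y'|^{-s}$.

Thus $M$ is self-adjoint and Fredholm, and it remains to show that it is injective. Write $Y(z)^l=\sum_my_{lm}z^m$, with $y_{lm}$ real. Then $k_{mn}=\sum_la_ly_{lm}y_{ln}$. In other words $M=X^*X$, where $X_{lm}=y_{lm}\sqrt{a_l/a_m}$ for $l,m\ge0$, and $X$ is bounded because $M$ is.

Fix $j\ge0$. The function $z^j+(r^2/z)^j$ takes equal values at $re^{\pm i\theta}$. It therefore equals $g(Y(z))$ for some $g=\sum g_lu^l$ that is analytic across the slit, and hence in a neighborhood of $\overline\D$. The sequence $(g_l/\sqrt{a_l})$ lies in $\ell^2$. Comparing the coefficients of $z^m$, $m\ge0$, shows that $X^*$ maps it to a nonzero multiple of the $j$th basis vector. So $X^*$ has dense range, and $M$ is injective.
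\end{proof}

Let $G$ denote the geometric mean in $\theta\in[0,\pi]$. The function $Y'$ has no zeros in $r<|z|\le1$, and its winding number is $0$ because $zY'/Y>0$ on $|z|=1$. The mean of $\log|Y'|$ over a circle $|z|=t$ is then independent of $t\in[r,1]$. As $|u'(\theta)|=r|Y'(re^{i\theta})|$,
\begin{equation}\label{eq:mean}
G\big(|Y'(e^{i\theta})|\big)=G(|u'|)/r .
\end{equation}

\subsection{Asymptotics (\ref{eq:main1}) of the singular values}

Let $W\ge0$, with $W\in L^2(0,\pi)$ and $\log W\in L^1$. Let $P_0,P_1,\ldots$ be the cosine polynomials orthonormal for $W^2d\theta$, with positive leading coefficients. The functions $WP_j$ form an orthonormal basis of $L^2(0,\pi)$. Let $S$ be the outer function with $|S(e^{\pm i\theta})|=W(\theta)$ and $S(0)=G(W)$. The Taylor coefficients of $\log S$ are real. Szeg\H{o}'s theorem \cite[Thm.~12.1.2]{Szego} states that, with $P_n$ viewed as a Laurent polynomial in $z=e^{i\theta}$,
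\begin{equation}\label{eq:szego}
z^nP_n\to\frac{1}{\sqrt{2\pi}\,S(z)}\qquad\mbox{locally uniformly in }|z|<1 .
\end{equation}

Write $t_m=\sum_{j\le m}U_{jm}P_j$. The matrix $U$ is upper triangular with positive diagonal, and $|U_{jm}|\le2\|W\|_2$. By (\ref{eq:szego}), the entries of its triangular inverse converge along each diagonal to the Taylor coefficients of $1/(\sqrt{2\pi}S)$. Inverting diagonal blocks of fixed size, we see that $U_{m-k,m}$ tends to the $k$th Taylor coefficient of $\sqrt{2\pi}S$. Since $d_m/d_j\le r^{m-j}$ for $m\ge j$, criterion (\ref{eq:crit}) gives
\[
\widetilde U:=D^{-1}UD\simeq T\big(\sqrt{2\pi}\,S(r/z)\big).
\]
This Toeplitz operator is invertible, because $S$ has no zeros in $\D$. So $\widetilde U$ is Fredholm of index $0$. Its range contains all finitely supported sequences, hence $\widetilde U$ is invertible.

\bigskip

Now take two such weights $W_1$, $W_2$. By Lemma \ref{lem:kernel}, in the bases $W_1P^{(1)}_j$ and $W_2P^{(2)}_j$, the operator with kernel $W_1(\theta)\mathcal K(\theta,\theta')W_2(\theta')$ has the matrix
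\begin{equation}\label{eq:matrix}
D\widetilde MD,\qquad\widetilde M=\widetilde U_1M\widetilde U_2^{\,*}\simeq T\big(2\pi\,S_1(r/z)\,|Y'|^{-s}\,S_2(rz)\big),
\end{equation}
and $\widetilde M$ is invertible. The logarithm of the symbol is analytic near the unit circle and has real coefficients. Lemma \ref{lem:graded} and (\ref{eq:mean}) yield
\begin{equation}\label{eq:W}
\sigma_{n+1}\sim2\pi\,G(W_1)\,G(W_2)\,G(|u'|)^{-s}\,a_n\,r^{2n+s}.
\end{equation}

By (\ref{eq:mobius}), the operator of Theorem \ref{teo:sep} is unitarily equivalent to the one with
\[
W_i=(w_i\circ m_i)\,|m_i'|^{(1-s)/2}\,|u'|^{1/2}.
\]
Since $|m_i'u'|=\Omega\sqrt\Pi/\pi$, we have $W_i|u'|^{-s/2}=w_i\,(\Omega\sqrt\Pi/\pi)^{(1-s)/2}$. Inserting this in (\ref{eq:W}), with $n=N-1$, proves Theorem \ref{teo:sep}. \qed

\bigskip

To finish part (i) of Theorem \ref{teo:main}, we compare conformal moduli, measured as ratios of radii. The map $x\mapsto\rho$ sends the complement of $I\cup J$ onto $\D\setminus[\rho_*,\rho^*]$, so this ring has modulus $e^\gamma$. It strictly contains the annulus $\rho^*<|z|<1$, of modulus $\alpha$. It is strictly contained in the slit ellipse with foci $\rho_*,\rho^*$ passing through $-1$, of modulus $\beta$. Strict monotonicity of the modulus gives $\alpha<e^\gamma<\beta$.

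\subsection{Upper bound (\ref{eq:explicit}) for the cosine discretization}

The projectors converge strongly to the identity and $A$ is compact. So $\mathcal P_NA\mathcal Q_N\to A$ in norm, and the discretization is eventually reasonable.

\bigskip

By (\ref{eq:mobius}), the kernel in (\ref{eq:A}) is $\chi_1(p)\,\mathcal K\,\chi_2(q)$, with $s=\frac12$ and with $\chi_1,\chi_2$ bounded above and below by positive constants. Define new weights by $W_1^2d\theta=\chi_1dp$ and $W_2^2d\theta'=\chi_2dq$. They are continuous and vanish at most algebraically, at the endpoints only, so (\ref{eq:matrix}) applies. For $f=\sum_{j<N}f_jP_j^{(1)}$ and $g=\sum_{l<N}g_lP_l^{(2)}$,
\[
\<Ag,f\>=\sum_{j,l<N}\overline{f_j}\,d_j\widetilde M_{jl}d_l\,g_l .
\]
The norms of $f$ in $L^2(dp)$ and of $g$ in $L^2(dq)$ are comparable to those of their coefficient vectors, uniformly in $N$.

We now use the finite section theorem of Gohberg and Feldman \cite[Ch.~2]{BS}: if an invertible operator is a compact perturbation of a Toeplitz operator with continuous symbol, then its $N\times N$ sections are invertible for large $N$, with uniformly bounded inverses. Applied to $\widetilde M$, it gives
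\[
\sigma_N(\mathcal P_NA\mathcal Q_N)\ge c\,d_{N-1}^2\ge c'N^{-1/2}e^{-\gamma N},
\]
and (\ref{eq:explicit}) follows. \qed

\section{Theory for grazing rays}\label{sec:touch}

When the two intervals touch, the annulus degenerates and a different argument is needed. For $0<s\le1$ and $\delta>0$, let $H$ be the operator on $L^2(0,1)$ with kernel
\[
H(u,v)=\frac{(uv)^{(s+\delta-1)/2}}{(u+v)^s},
\]
and let $\zeta(u)=(1-u)/(1+u)$.

\begin{theorem}\label{teo:touch}
Let $w_1,w_2\in L^2(0,1)$ satisfy $\zeta^k\le w_i\le\zeta^{-k}$ for some integer $k\ge0$. Then
\[
\sigma_N(w_1Hw_2)\sim\Lambda_N:=\frac{2\pi\,2^\delta\,e^{1-s}}{\Gamma(s)}\,(2\delta N)^{(s-1)/2}\,e^{-\pi\sqrt{2\delta N}} .
\]
\end{theorem}

After removing the weights, we realize $H$ as a quadratic form on a Hardy space. We then bound its eigenvalues from both sides with Blaschke products.

\subsection{Removal of the weights}

Since $2(u+v)=(1+u)(1+v)(1-\zeta(u)\zeta(v))$, there is a function $\chi>0$ with
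\[
H(u,v)=\chi(u)\chi(v)\sum_{j\ge0}a_j\,\zeta(u)^j\zeta(v)^j .
\]
So if $w\in L^2$ is nonnegative and bounded near $0$, then $wHw$ is a positive operator, of finite trace $2^{-s}\int w^2u^{\delta-1}du$. As $a_{j+k}\le a_j$, it is bounded above by $w\zeta^kH\zeta^kw$ plus an operator of rank at most $k$. The eigenvalues therefore satisfy
\[
\lambda_{N+k}(wHw)\le\lambda_N(w\zeta^kH\zeta^kw).
\]
Use this with $w=1$ and with $w=\max(w_1,w_2)$. Since multiplication by a function bounded by $1$ does not increase singular values, we obtain
\[
\lambda_{N+k}(H)\le\sigma_N(w_1Hw_2)\le\lambda_{N-k}(H).
\]
Because $\Lambda_{N\pm k}\sim\Lambda_N$, it suffices to prove that $\lambda_N:=\lambda_N(H)\sim\Lambda_N$.

\subsection{Mellin transform of the kernel}

Put $\eta_0=\delta/2$. The substitution $u=e^{-t}$ turns $H$ into the operator on $L^2(0,\infty)$ with kernel $e^{-\eta_0t}(2\cosh\frac{t-t'}2)^{-s}e^{-\eta_0t'}$. By the beta integral,
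\[
K(\xi):=\int_\R\frac{e^{i\xi t}\,dt}{(2\cosh\frac t2)^{s}}=\frac{|\Gamma(\frac s2+i\xi)|^2}{\Gamma(s)} .
\]
By the Paley--Wiener theorem, the $\lambda_N$ are thus the eigenvalues of the form
\[
Q(f)=\int_\R K(\xi)\,|f(\xi+i\eta_0)|^2\,d\xi
\]
on the Hardy space $\mathcal H^2$ of the upper half-plane, normed by $\|f\|^2=\int_\R|f|^2$. The function $K$ is smooth, positive, even, and decreasing on $\xi>0$. Stirling's formula gives, as $\xi\to+\infty$,
\begin{equation}\label{eq:stirling}
K(\xi)\sim\frac{2\pi}{\Gamma(s)}\,\xi^{s-1}e^{-\pi\xi},\qquad(\log K)'(\xi)=-\pi-\frac{1-s}{\xi}+O(\xi^{-2}).
\end{equation}

For a fixed real number $t$ and large $N$, define
\[
R=\sqrt{2\delta N}-\frac{1-s+\delta\log2+t}{\pi},\qquad E=[-R,R],\qquad V=\log\frac{K}{K(R)} .
\]
The positive part of $V$ is $V_+=V\one_E$. Integration by parts and (\ref{eq:stirling}) give $\int V_+=\pi R^2+2(1-s)R+o(R)$. Consequently
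\begin{equation}\label{eq:budget}
K(R)\sim e^t\Lambda_N,\qquad2\pi\delta N=\int V_++2(\delta\log2+t)R+o(R).
\end{equation}
We will show that $\lambda_N\le(1+o(1))K(R)$ when $t>0$, and that $\lambda_N\ge(1-o(1))K(R)$ when $t<0$. Letting $t\to0$ then proves Theorem \ref{teo:touch}.

\bigskip

If $B$ is a finite Blaschke product with zeros $\xi_j+i\eta_j$, $j\ge1$, then
\begin{equation}\label{eq:logB}
-\log|B(\xi+i\eta_0)|^2=2\pi\delta\sum_j\phi_{\eta_j}(\xi-\xi_j),
\end{equation}
where
\[
\phi_\eta(\xi)=\frac1{2\pi\delta}\log\frac{\xi^2+(\eta+\eta_0)^2}{\xi^2+(\eta-\eta_0)^2}
=\frac1\delta\int_{|\eta-\eta_0|}^{\eta+\eta_0}\frac{y\,dy}{\pi(\xi^2+y^2)} .
\]
The last integrand is the Poisson kernel, and we read off two facts.
\begin{itemize}
\item For $\eta\ge\eta_0$, $\phi_\eta$ is a probability density, with $\phi_\eta(\xi)=\eta/(\pi\xi^2)+O(\xi^{-4})$ at infinity.
\item For $\eta>\eta_0$, $\phi_\eta$ is the convolution of $\phi_{\eta_0}$ with a Poisson kernel. For $\eta<\eta_0$, $\phi_\eta\le\phi_{\eta_0}$.
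\end{itemize}
The $\xi^{-2}$ tail is responsible for the factor $2^\delta$ in $\Lambda_N$.

\subsection{Upper bound on the eigenvalues}

Let $t>0$. If $B$ has degree $N-1$, then $B\mathcal H^2$ has codimension $N-1$. Also $\|Bf\|=\|f\|$ and $\int|f(\xi+i\eta_0)|^2d\xi\le\|f\|^2$. By the min-max principle,
\begin{equation}\label{eq:sup}
\lambda_N\le\sup_{\xi\in\R}K(\xi)\,|B(\xi+i\eta_0)|^2 .
\end{equation}
Outside $E$ the quantity under the supremum is at most $K(R)$. So we need a $B$ with $-\log|B(\xi+i\eta_0)|^2\ge V(\xi)-o(1)$ uniformly on $E$.

Fix $\eta>\eta_0$ with $2\eta\log2<\delta\log2+t$, and write $\phi=\phi_\eta$. All the zeros will be at height $\eta$. We first compute the error made by using $V_+$ as their density, then correct it, and finally discretize.

\bigskip

\emph{The error.} Let $\Delta=V_+-\phi*V_+$, and $\Phi(\xi)=\mathrm{sgn}(\xi)\int_{|\xi|}^\infty\phi$. The derivative of $\Phi$ is the Dirac mass minus $\phi$, so $\Delta=\Phi*V_+'$. By (\ref{eq:stirling}),
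\[
V_+'=\pi\big(\one_{(-R,0)}-\one_{(0,R)}\big)+g,\qquad|g(\xi)|\le\frac{C}{1+|\xi|},
\]
with $C$ independent of $R$. The function $\Phi$ obeys the same bound as $g$. Its primitive $\Psi(\xi)=\int_0^\xi\Phi$ is even, and $\pi\Psi(\xi)=\eta\log|\xi|+\mathrm{const}+o(1)$ at infinity. Hence
\[
\Delta(\xi)=\pi\big[\Psi(\xi+R)-2\Psi(\xi)+\Psi(\xi-R)\big]+O\Big(\frac{\log(2+|\xi|)}{1+|\xi|}\Big).
\]
Let $L=R^{1/4}$, and let $d(\xi)$ be the distance from $\xi$ to $\{-R,0,R\}$. We conclude that $|\Delta|\le C\log R$ on $E$, and that
\begin{equation}\label{eq:Delta}
\Delta(\xi)=\eta\log\frac{R^2-\xi^2}{\xi^2}+o(1)\qquad\mbox{uniformly on }E\cap\{d\ge L/2\}.
\end{equation}
In particular $\int_E\Delta=4\eta R\log2+o(R)$.

\bigskip

\emph{The corrected density.} Define
\[
\nu=V_++\Delta\one_E+L\,\one_{\{d\le2L\}} .
\]
For large $R$ we have $V\ge L$ on $E\cap\{d>2L\}$, so $\nu\ge L/2$ on its support $[-R-2L,R+2L]$. By (\ref{eq:budget}) and the choice of $\eta$,
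\begin{equation}\label{eq:mass}
\int\nu=\int V_++4\eta R\log2+o(R)\le2\pi\delta(N-1)
\end{equation}
for large $N$. On $E$,
\[
\phi*\nu-V=\big[\phi*(\Delta\one_E)-\Delta\big]+L\,\phi*\one_{\{d\le2L\}} .
\]
Where $d\le L$, the bracket is $O(\log R)$ and the last term is at least $L/2$. Where $d>L$, the bracket is $o(1)$. Indeed, shifts of size at most $\sqrt L$ stay in $E$ and change $\Delta$ by $o(1)$, by (\ref{eq:Delta}), while larger shifts contribute $O(L^{-1/2}\log R)$. Therefore
\begin{equation}\label{eq:super}
\phi*\nu\ge V-o(1)\qquad\mbox{uniformly on }E .
\end{equation}

\bigskip

\emph{The zeros.} Cut the support of $\nu$ into $N-1$ intervals $E_j$ of equal $\nu$-mass $\mu$. By (\ref{eq:mass}), $\mu\le2\pi\delta$, and so $|E_j|\le4\pi\delta/L$. Let $\xi_j$ be the barycenter of $\nu$ on $E_j$. In the Taylor expansion of $y\mapsto\phi(\xi-y)$ about $\xi_j$, the linear term then integrates to zero. Since $\eta>\eta_0$, we have $|\phi''(\xi)|\le C/(1+\xi^2)$, whence
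\[
\Big|\mu\,\phi(\xi-\xi_j)-\int_{E_j}\phi(\xi-y)\nu(y)\,dy\Big|\le\frac CL\int_{E_j}\frac{dy}{1+(\xi-y)^2} .
\]
Let $B$ have the zeros $\xi_j+i\eta$. Summing over $j$ and using (\ref{eq:logB}),
\[
-\log|B(\xi+i\eta_0)|^2\ge\mu\sum_j\phi(\xi-\xi_j)\ge\phi*\nu(\xi)-C/L .
\]
Together with (\ref{eq:super}) and (\ref{eq:sup}), this gives $\lambda_N\le(1+o(1))K(R)$.

\subsection{Lower bound on the eigenvalues}

Let $t<0$. The following topological device is due to Fisher and Micchelli \cite{FM}.

\begin{lemma}[Fisher--Micchelli]\label{lem:FM}
For every $f\in\mathcal H^2$ of norm $1$, there is a Blaschke product $B$ of degree at most $N-1$ such that $Q(Bf)\le\lambda_N$.
\end{lemma}

\begin{proof}
For a nonzero polynomial $P$ of degree less than $N$, let $O_P$ be the outer function in $\D$ with $|O_P|=|P|$ on the circle and $O_P(0)>0$. Then $P/O_P$ is a Blaschke product of degree less than $N$. Transplant it to the half-plane and call it $B_P$. The map $P\mapsto\log|P|$ is continuous into $L^1$ of the circle. Hence $P\mapsto B_P$ is continuous for locally uniform convergence, and $P\mapsto B_Pf$ is weakly continuous. It is also odd.

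The inner products of $B_Pf$ with the first $N-1$ eigenvectors of $Q$ thus define an odd continuous map from the unit sphere of $\C^N$ to $\C^{N-1}$. By the Borsuk--Ulam theorem it vanishes at some $P$, and then $Q(B_Pf)\le\lambda_N$.
\end{proof}

We must now show that no Blaschke product of degree less than $N$ makes $K|B|^2$ appreciably smaller than $K(R)$ on average over $E$. To this end we test (\ref{eq:logB}) against a density whose potential is at most $1$. Let
\[
v_0(x)=\frac{\delta}{\pi(1-x^2)},\qquad\mbox{so that}\qquad\pi\int_{-1}^1(1-|x|)\,v_0(x)\,dx=2\delta\log2 .
\]
Fix a continuous $v$, compactly supported in $(-1,1)$, such that $0\le v<v_0$ and $\pi\int(1-|x|)v\,dx>2(\delta\log2+t)$. Put
\[
\omega(\xi)=\one_E(\xi)+R^{-1}v(\xi/R).
\]

\begin{lemma}\label{lem:omega}
For $R$ large enough, $\phi_\eta*\omega\le1$ on $\R$ for all $\eta>0$.
\end{lemma}

\begin{proof}
By the second fact after (\ref{eq:logB}), it suffices to treat $\phi=\phi_{\eta_0}$. We have
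\[
R\,\big(1-\phi*\omega(Rx)\big)=R\int_{|y|>R}\phi(Rx-y)\,dy-\int R\,\phi(R(x-y))\,v(y)\,dy .
\]
The last integral tends to $v(x)$ uniformly on $\R$. By the tail of $\phi$, the first term on the right tends to $\frac{\eta_0}{\pi}(\frac1{1-x}+\frac1{1+x})=v_0(x)$, locally uniformly in $(-1,1)$. That term is also nondecreasing in $|x|$, because $\phi$ is even and decreasing on $\xi>0$.

Choose $x_0<1$ with $v_0(x_0)>\max v$. For large $R$ the right-hand side is positive on $|x|\le x_0$ by uniform convergence, and on $|x|\ge x_0$ by monotonicity.
\end{proof}

Since $V(Rx)/R\to\pi(1-|x|)$ uniformly on $[-1,1]$, the choice of $v$ and (\ref{eq:budget}) give
\[
\int\omega V=\int V_++\pi R\int(1-|x|)\,v\,dx+o(R)\ge2\pi\delta N
\]
for large $N$. By (\ref{eq:logB}) and Lemma \ref{lem:omega}, every $B$ of degree less than $N$ then satisfies
\[
\int\omega(\xi)\log\frac{K(\xi)|B(\xi+i\eta_0)|^2}{K(R)}\,d\xi\ge\int\omega V-2\pi\delta N\ge0 .
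\]
Using $\log y\le y-1$ and $\one_E\le\omega\le(1+C/R)\one_E$, we deduce, uniformly in $B$,
\begin{equation}\label{eq:avg}
\frac1{2R}\int_EK(\xi)\,|B(\xi+i\eta_0)|^2\,d\xi\ge(1-o(1))\,K(R).
\end{equation}

It remains to choose $f$ nearly flat on $E$. Given $\eps>0$, let $f_0\in\mathcal H^2$ be a rational function of norm $1$ with $|f_0(x)|^2$ proportional to $(1+(x/(1+\eps))^{2n})^{-1}$ on $\R$. For $n$ large and fixed, $|f_0|^2>(1-\eps)/2$ on $[-1,1]$. Then $f(z)=R^{-1/2}f_0(z/R)$ has norm $1$, and $|f(\xi+i\eta_0)|^2\ge(1-\eps)/(2R)$ on $E$ for large $R$. Lemma \ref{lem:FM} and (\ref{eq:avg}) give $\lambda_N\ge(1-\eps-o(1))K(R)$. As $\eps$ is arbitrary, Theorem \ref{teo:touch} is proved. \qed

\subsection{Asymptotics (\ref{eq:main2}) of the singular values}

Let $x^*=\underline x$. The M\"obius map
\[
m(u)=\underline x+\frac{\ell u}{1+bu},\qquad b=\frac{|I|-|J|}{|I|+|J|},
\]
sends $[-1,0]$ onto $I$ and $[0,1]$ onto $J$, and $m(v)-m(-u)=\sqrt{m'(-u)m'(v)}\,(u+v)$. So (\ref{eq:kernel}) is unitarily equivalent to $w_1(u)(u+v)^{-1/2}w_2(v)$ on $L^2(0,1)$, with
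\[
w_1(u)=m(-u)^{-1/4}m'(-u)^{1/4},\qquad w_2(v)=m(v)^{5/4}m'(v)^{1/4}.
\]
These functions are smooth and positive on $[0,1]$, except that $w_1$ grows like $(1-u)^{-1/4}$ when $p_*=0$. In all cases the $w_i/w_i(0)$ satisfy the hypothesis of Theorem \ref{teo:touch}. We have $w_1(0)w_2(0)=\underline p^{\,2}\sqrt\ell$, and for $s=\delta=\frac12$ we have $\Lambda_N=\sqrt{8\pi e}\,N^{-1/4}e^{-\pi\sqrt N}$. This gives (\ref{eq:main2}) and completes the proof of Theorem \ref{teo:main}. \qed

\subsection{Widom's Hankel matrices}

For $\delta>0$, the matrix $\big((j+k+1)^{-1-\delta}\big)_{j,k\ge0}$ is the moment matrix of the density $\mu(z)=(\log\frac1z)^\delta/\Gamma(1+\delta)$ on $(0,1)$. Its nonzero eigenvalues are those of the kernel $\sqrt{\mu(z)\mu(z')}/(1-zz')$. The substitution $z=\zeta(u)$ turns this kernel into $2^\delta\,wHw/\Gamma(1+\delta)$, with $s=1$ and $w(u)=(u^{-1}\operatorname{artanh}u)^{\delta/2}$. By Theorem \ref{teo:touch}, the $N$th eigenvalue of the matrix is asymptotic to
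\[
\frac{2\pi\,4^\delta}{\Gamma(1+\delta)}\;e^{-\pi\sqrt{2\delta N}} .
\]
Widom \cite{Widom66} determined it up to a factor $e^{o(\sqrt N)}$.

\section{Discussion}

Theorem \ref{teo:main} counts the components of $F$ that survive a noise level $\eps$. The number of singular values above $\eps$ grows like $\gamma^{-1}\log(1/\eps)$ without grazing rays, and like $\pi^{-2}\log^2(1/\eps)$ with them. In the second case the leading term depends neither on the contrast of the medium nor on the shortest recorded offset.

\bigskip

The grazing law also describes data that are only nearly grazing. Fix $p_*,\underline p,\overline p$. Lowering $p^*$ from $\underline p$ to $\underline p\cos\psi$ removes from $A$ a piece of Hilbert--Schmidt norm $O(\psi\sqrt{\log(1/\psi)})$. Hence (\ref{eq:main2}) remains valid when $N\to\infty$ and $\psi\to0$ with $\pi\sqrt N\le c\log(1/\psi)$, for any fixed $c<1$.

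\bigskip

We have not described the crossover to (\ref{eq:main1}) beyond that range, nor estimated the speed of convergence in (\ref{eq:main1}) and (\ref{eq:main2}). In the grazing regime our optimal discretization is built from singular vectors, and it would be useful to have a closed-form basis, like the one in part (ii), that comes within a constant of it.

\begin{thebibliography}{99}

\bibitem{BD} H. Baek and L. Demanet, Conditioning bounds for traveltime tomography in layered media, arXiv:1110.3370 (2011).

\bibitem{BT} B. Beckermann and A. Townsend, Bounds on the singular values of matrices with displacement structure, \emph{SIAM Review} 61 (2019), 319--344.

\bibitem{BS} A. B\"ottcher and B. Silbermann, \emph{Introduction to Large Truncated Toeplitz Matrices}, Springer, 1999.

\bibitem{FM} S. D. Fisher and C. A. Micchelli, The $n$-width of sets of analytic functions, \emph{Duke Math. J.} 47 (1980), 789--801.

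\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., 1969.

\bibitem{KT} A. Katsevich and A. Tovbis, Finite Hilbert transform with incomplete data: null-space and singular values, \emph{Inverse Problems} 28 (2012), 105006.

\bibitem{Parfenov81} O. G. Parfenov, Asymptotics of singular numbers of imbedding operators for certain classes of analytic functions, \emph{Math. USSR-Sb.} 43 (1982), 563--571.

\bibitem{Parfenov86} O. G. Parfenov, Estimates of the singular numbers of the Carleson imbedding operator, \emph{Math. USSR-Sb.} 59 (1988), 497--514.

\bibitem{Stahl} H. Stahl, Best uniform rational approximation of $x^\alpha$ on $[0,1]$, \emph{Acta Math.} 190 (2003), 241--306.

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Webb} M. Webb, Low-rank approximation of analytic kernels, arXiv:2509.14017 (2025).

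\bibitem{Widom64} H. Widom, Asymptotic behavior of the eigenvalues of certain integral equations. II, \emph{Arch. Rational Mech. Anal.} 17 (1964), 215--229.

\bibitem{Widom66} H. Widom, Hankel matrices, \emph{Trans. Amer. Math. Soc.} 121 (1966), 1--35.

\end{thebibliography}

\end{document}
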